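\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=9mm}

\newcommand{\Cong}{\operatorname{\mathsf{Cong}}}
\newcommand{\Sub}{\operatorname{\mathsf{Sub}}}
\newcommand{\Norm}{\operatorname{\mathsf{Norm}}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\gH}{\mathscr H}
\newcommand{\es}{\varnothing}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\sub}{\subseteq}

\title{Recognising congruence lattices of finite semigroups\\ is undecidable}
\author{Claude}
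\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that no algorithm decides whether a finite lattice is isomorphic to the congruence lattice of a finite semigroup. The same holds for every class of finite semigroups that contains the finite Clifford monoids, and it holds even if the lattice is supplied as the congruence lattice of a finite magma. To each finite partial Steiner triple system $\Gamma$ we attach a finite lattice $\Lambda(\Gamma)$ of compatible systems of subgroups. Our main theorem shows that $\Lambda(\Gamma)$ is the congruence lattice of a finite semigroup precisely when the points of $\Gamma$ can be mapped to involutions of a finite group so that each line has product $1$. We obtain parallel results for Clifford, completely regular and group-bound semigroups of arbitrary cardinality.

\medskip\noindent
\emph{Keywords}: Congruence lattice, finite semigroup, Clifford monoid, lattice representation, undecidability.

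\medskip\noindent
MSC (2020): 20M10, 08A30, 06B15, 20M18, 03D35.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

In 1963, Gr\"atzer and Schmidt showed that every algebraic lattice is the congruence lattice of some algebra \cite{GS}. Their theorem raised the problem of describing the lattices that arise when the algebra is required to be finite, or to be of a familiar kind. Congruence lattices of semigroups have a large literature, surveyed by Mitsch in \cite{Mitsch1,Mitsch2}, and the description problem has partial answers in both directions. Every finite distributive lattice is the congruence lattice of a finite group \cite{Silcock}, many infinite distributive lattices are congruence lattices of semigroups \cite{PR}, and the congruence lattices of finite semilattices have been characterised \cite{Adaricheva}. On the other hand, Taylor found an algebraic lattice that is not the congruence lattice of any semigroup \cite{Taylor}. McKenzie found congruence lattices of finite algebras that cannot be obtained from a finite algebra with a single operation, and in particular not from a finite semigroup \cite{McKenzie}.

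For finite algebras of unrestricted signature, a recent preprint of OpenAI \cite{OpenAI} shows that recognising congruence lattices is undecidable. The argument builds on the connection with intervals in subgroup lattices found by P\'alfy and Pudl\'ak \cite{PP}, and it uses the classification of finite simple groups.

The current article settles the recognition problem for finite semigroups. We show in Theorem~\ref{thm:undec} that \emph{there is no algorithm to decide whether a finite lattice is the congruence lattice of a finite semigroup}. So the description problem has no effective solution for finite semigroups, and the same is true for finite monoids and for finite regular, inverse or Clifford semigroups. To our knowledge, decidability was open for each of these classes. The proof uses neither \cite{OpenAI} nor the classification of finite simple groups. In fact, every lattice we construct is the congruence lattice of a finite magma (a set with one binary operation), so all of them are positive instances of the problem studied in \cite{OpenAI}. What cannot be decided is whether the operation can be chosen to be associative.

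The idea can be seen in a small example. Let $H$ be a non-trivial abelian subgroup of a finite simple group $G$, and form the Clifford monoid that has $H$ as its group of units and a disjoint copy of $G$ as its minimal ideal. Its congruence lattice has the shape shown in Figure \ref{fig:pentagon}, where the shaded interval is the subgroup lattice of $H$. Nothing in the lattice depends on $G$. We can likewise place many small groups above a single simple group. The congruence lattice then records how the small groups overlap, and again does not depend on the simple group. It can therefore be written down without knowing whether any finite group contains the small groups in the required way.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw[fill=gray!25] (1.5,2.5) ellipse (0.8 and 1.3);
\draw (1.5,1.2)--(0,0)--(-1.8,2.5)--(0,5)--(1.5,3.8);
\foreach \x/\y in {0/0,-1.8/2.5,0/5,1.5/1.2,1.5/3.8} {\fill (\x,\y) circle (0.08);}
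\node[below] at (0,0) {$\Delta$};
\node[above] at (0,5) {$\nabla$};
\node[left] at (-1.8,2.5) {$\sigma$};
\node[below right] at (1.5,1.2) {$\alpha$};
\node[above right] at (1.5,3.8) {$\mu$};
\end{tikzpicture}
\caption{The congruence lattice of a Clifford monoid with two idempotents whose group of units embeds in a simple group below it. The quotient by $\sigma$ is the simple group, and $\alpha$ is the Rees congruence of the minimal ideal.}
\label{fig:pentagon}
\end{center}
\end{figure}

We take the pattern of overlaps from a partial Steiner triple system $\Gamma$, and call the resulting lattice $\Lambda(\Gamma)$. The difficulty is that some quite different semigroup might have the same congruence lattice. The last part of our main result, Theorem \ref{thm:main}, deals with this: any finite semigroup with congruence lattice $\Lambda(\Gamma)$ maps onto a group containing involutions that multiply as the lines of $\Gamma$ prescribe. Undecidability then comes from Slobodskoi's theorem on finite groups \cite{Slobodskoi}. That theorem has been applied to finite semigroups before, notably to embedding problems by Hall, Kublanovskii, Margolis, Sapir and Trotter \cite{HKMST}. The encoding of group relations by commuting involutions is due to Slofstra \cite{Slofstra1,Slofstra2}, and we use a variant of his construction.

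Section \ref{sect:prelim} contains background material, and Section \ref{sect:statement} defines $\Lambda(\Gamma)$ and states the main result. Two auxiliary lemmas are proved in Section \ref{sect:aux}. We construct algebras with congruence lattice $\Lambda(\Gamma)$ in Section \ref{sect:construct}, and analyse an arbitrary group-bound semigroup with this congruence lattice in Sections \ref{sect:pentagon} and \ref{sect:recover}. The undecidability results are deduced in Section \ref{sect:undec}, and Section~\ref{sect:conc} lists some remaining questions.

\section{Preliminaries}\label{sect:prelim}

Here we fix notation and state the known results that we rely on. Our reference for semigroup theory is \cite{Howie}.

\subsection{Congruences}

The congruences of a semigroup or magma $S$ form a lattice $\Cong(S)$, with least element $\Delta$ and greatest element $\nabla$. For $\delta\in\Cong(S)$, the map $\theta\mapsto\theta/\delta$ is an isomorphism from the interval $[\delta,\nabla]$ to $\Cong(S/\delta)$. We call $S$ \emph{congruence-free} if it has exactly two congruences. Ideals are non-empty, and the \emph{Rees congruence} of an ideal $X$ is $R_X=(X\times X)\cup\Delta$.

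For a group $G$, we write $\Sub(G)$ and $\Norm(G)$ for the lattices of subgroups and of normal subgroups, and $\one$ for the trivial subgroup. An \emph{involution} is an element of order exactly $2$.

\subsection{Group-bound and completely $0$-simple semigroups}

A semigroup is \emph{group-bound} if each element has a power that lies in a subgroup. Finite semigroups are group-bound. So are completely regular semigroups (unions of groups), and in particular \emph{Clifford} semigroups (unions of groups in which the idempotents are central). A homomorphic image of a group-bound semigroup $S$ is group-bound, and each of its idempotents is the image of an idempotent of $S$. By a theorem of Munn, a group-bound $0$-simple or simple semigroup is completely $0$-simple or completely simple, respectively \cite[Chapter 3]{Howie}.

The following facts are standard consequences of the Rees theorem and of the description of congruences by linked triples; see \cite[Sections 2.4, 3.2, 3.5 and 3.6]{Howie}. As usual, $\gH$ is Green's relation, and $H_f$ is the $\gH$-class of $f$.

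\begin{prop}\label{prop:C0S}
Let $T$ be a completely $0$-simple semigroup, and let $f\in T$ be a non-zero idempotent.
\begin{enumerate}
\item\label{C1} We have $fTf=H_f\cup\{0\}$.
\item\label{C2} The relation $\gH$ is a non-universal congruence, and it contains every congruence that separates idempotents. Sending a congruence to the class of $f$ gives an isomorphism $[\Delta,\gH]\to\Norm(H_f)$.
\item\label{C3} If $H_f$ is trivial, then the non-universal congruences of $T$ form a lattice isomorphic to a direct product of full lattices of equivalence relations. In particular, this lattice is complemented.
\item\label{C4} The non-universal congruences of $T$ form a semimodular lattice.
\end{enumerate}
\end{prop}

By adjoining a zero, we see that $\gH$ is a congruence on any completely simple semigroup, and that the congruence lattice of such a semigroup is semimodular. If this lattice is finite, then all of its maximal chains have the same length.

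\subsection{Groups and loops}

Every finite group embeds in a finite simple (alternating) group, and every countable group embeds in a simple group \cite[Section IV.3]{LS}. We also need the two classical results below. The first is due to Slobodskoi \cite{Slobodskoi}, and appears in this form in \cite[Theorem 2.1]{BW}. The second is the Novikov--Boone theorem \cite[Chapter IV]{LS}.

\begin{thm}\label{thm:groups}
Neither of the following questions is decidable, given a finite presentation of a group $P$ and a word $w$ in the generators.
\begin{enumerate}
\item\label{G1} Does $w$ have non-trivial image under some homomorphism from $P$ to a finite group?
\item\label{G2} Does $w$ have non-trivial image under some homomorphism from $P$ to a group?
\end{enumerate}
\end{thm}

A \emph{loop} is a magma with an identity element in which all left and right translations are bijections. All classes of a congruence on a finite loop have the same size, since a suitable translation maps any one class injectively into any other. Hence a loop of prime order is congruence-free. We obtain such loops from the next result.

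\begin{thm}[Evans \cite{Evans}]\label{thm:Evans}
A partial Latin square of order $n$ can be embedded in a Latin square of order $m$, for every $m\geq2n$.
\end{thm}

\section{The statement of the main result}\label{sect:statement}

By a \emph{triple system} we mean a pair $\Gamma=(V,E)$, where $V$ is a finite non-empty set of \emph{points}, and $E$ is a set of $3$-element subsets of $V$, called \emph{lines}. We require that every point lies on a line, and that distinct lines have at most one point in common.

A \emph{representation} of $\Gamma$ in a group $G$ is a family of involutions $x_v\in G$ ($v\in V$) such that
\[
x_ux_vx_w=1\qquad\text{for every line $\{u,v,w\}$.}
\]
The order of the factors does not matter: three involutions have product $1$ if and only if they are the three non-identity elements of a Klein four-group.

We now define the lattice $\Lambda(\Gamma)$, beginning with the groups involved. Let $C$ be a cyclic group of order $9$, and let $1$ be a symbol not in $V$.
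\begin{itemize}
\item We put $K=(V\cup\{1\})\times C$. We identify $v\in V$ with $(v,1)$, and $C$ with $\{1\}\times C$.
\item For $\ell\in E$, we regard $\ell\cup\{1\}$ as a Klein four-group with identity $1$. Then the subset $K_\ell=(\ell\cup\{1\})\times C$ of $K$ is an abelian group of order $36$.
\item For $\es\ne I\sub E$, we put $K_I=\bigcap_{\ell\in I}K_\ell$.
\end{itemize}
If $|I|\geq2$, then $K_I$ is $\{1,v\}\times C$ when the lines in $I$ share a point $v$, and is $C$ otherwise. In every case $K_I$ is a subgroup of each $K_\ell$ with $\ell\in I$, and its multiplication does not depend on $\ell$.

A \emph{system} is a pair $(\F,(N_I)_{I\in\F})$ such that
\begin{itemize}
\item $\F$ is a set of subsets of $E$ that contains $\es$ and is closed under unions;
\item $N_\es$ is either $\one$ or $K$, and $N_I$ is a subgroup of $K_I$ for each non-empty $I\in\F$;
\item $N_I\sub N_J$ whenever $I,J\in\F$ and $J\sub I$.
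\end{itemize}
We write $\Lambda(\Gamma)$ for the set of all systems, ordered by
\begin{equation}\label{eq:order}
(\F,(N_I))\leq(\F',(N'_I))\quad\Leftrightarrow\quad \F'\sub\F,\ \text{ and }\ N_I\sub N'_I\text{ for all }I\in\F'.
\end{equation}
There is a least system, in which $\F$ contains every subset of $E$ and every $N_I$ is $\one$. Any two systems have a join, namely
\begin{equation}\label{eq:join}
(\F,(N_I))\vee(\F',(N'_I))=(\F\cap\F',(N_I\vee N'_I)),
\end{equation}
where $N_\es\vee N'_\es$ means the larger of the two sets. Thus $\Lambda(\Gamma)$ is a finite lattice, and it can clearly be computed from $\Gamma$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a triple system.
\begin{enumerate}
\item\label{M1} There is a finite magma whose congruence lattice is isomorphic to $\Lambda(\Gamma)$.
\item\label{M2} If $\Gamma$ has a representation in a group $G$, then there is a Clifford monoid $S$ with $\Cong(S)\cong\Lambda(\Gamma)$. If $G$ is finite, then $S$ can be chosen to be finite.
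\item\label{M3} If $S$ is any group-bound semigroup with $\Cong(S)\cong\Lambda(\Gamma)$, then $\Gamma$ has a representation in a group that is a homomorphic image of $S$.
\end{enumerate}
In particular, $\Lambda(\Gamma)$ is isomorphic to the congruence lattice of a finite semigroup if and only if $\Gamma$ has a representation in a finite group.
\end{thm}

\begin{rem}
The Fano plane has a representation in the elementary abelian group of order~$8$, so its lattice comes from a finite Clifford monoid. The affine plane of order $3$ has no representation. Indeed, any two of its points are collinear, so the $x_v$ would commute. A parallel class then shows that the product of all nine is $1$, and the four lines through a point $v$ show that the product of the other eight is $1$, forcing $x_v=1$. So the lattice of this plane comes from a finite magma, but not from any finite semigroup.
\end{rem}

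Parts \ref{M1} and \ref{M2} are proved in Section \ref{sect:construct}, and part \ref{M3} is proved as Theorem \ref{thm:recover}.

\section{Auxiliary results}\label{sect:aux}

We record two lemmas for use in Sections \ref{sect:pentagon} and \ref{sect:recover}. The first lists all the properties of $\Lambda(\Gamma)$ that are needed there, and the second concerns congruence-free semigroups.

\subsection{Some elements of $\Lambda(\Gamma)$}

There are two systems with $\F=\{\es\}$. The one with $N_\es=K$ is the greatest element $\nabla$, and we denote the one with $N_\es=\one$ by $\sigma$. For $\es\ne I\sub E$, the systems with $\F=\{\es,I\}$ are
\begin{itemize}
\item the system $\delta_I$, with $N_\es=N_I=\one$, and
\item for each subgroup $N\leq K_I$, the system $\theta(I,N)$, with $N_\es=K$ and $N_I=N$.
\end{itemize}
We abbreviate $\alpha_I=\theta(I,\one)$ and $\mu_I=\theta(I,K_I)$.

\begin{lemma}\label{lem:Lambda}
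Let $I$ and $J$ be non-empty subsets of $E$.
\begin{enumerate}
\item\label{L1} We have $[\delta_I,\nabla]=\{\delta_I,\sigma,\nabla\}\cup[\alpha_I,\mu_I]$. Here $\delta_I<\alpha_I<\mu_I<\nabla$, and $\sigma$ is incomparable with every element of $[\alpha_I,\mu_I]$.
\item\label{L2} The map $N\mapsto\theta(I,N)$ is an isomorphism $\Sub(K_I)\to[\alpha_I,\mu_I]$, and this interval is not complemented.
\item\label{L3} We have $\mu_I\wedge\mu_J\leq\mu_{I\cup J}$. Moreover, $\mu_J\leq\mu_I$ only if $J=I$.
\item\label{L4} If $J\sub I$ and $N\leq K_I$, then $\theta(I,N)=\psi\vee\alpha_I$ for some $\psi\leq\theta(J,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:order}, the systems above $\delta_I$ are exactly those with $\F\sub\{\es,I\}$. Part \ref{L1} and the isomorphism in \ref{L2} follow at once. Since $K_I$ is the direct product of a $2$-group and $C$, the three-element chain $\Sub(C)$ is a direct factor of $\Sub(K_I)$, which is therefore not complemented.

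A system $(\F,(N_L))$ lies below $\mu_I$ if and only if $I\in\F$. This gives \ref{L3}, because $\F$ is closed under unions.

For \ref{L4}, let $\psi$ be the system with $\F=\{\es,J,I\}$, $N_\es=K$ and $N_J=N_I=N$, and apply \eqref{eq:order} and \eqref{eq:join}.
\end{proof}

\subsection{Congruence-free semigroups}

\begin{lemma}\label{lem:CF}
Let $T$ be a group-bound congruence-free semigroup.
\begin{enumerate}
\item\label{F1} Every ideal of $T$ with more than one element is equal to $T$.
\item\label{F2} Either $T$ is a group, or all subgroups of $T$ are trivial.
\item\label{F3} If $T$ is $0$-simple, and if $s,t\in T$ satisfy $sz=tz$ for all $z\in T$, then $s=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{F1} follows by considering Rees congruences. It shows that $T$ is simple, $0$-simple or null. A null semigroup has only trivial subgroups. In the other two cases $T$ is completely simple or completely $0$-simple, so $\gH$ is a congruence, and is equal to $\nabla$ or $\Delta$. This gives \ref{F2}.

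For \ref{F3}, the pairs $(s,t)$ with the stated property form a congruence. If it were universal, then $sz=0z=0$ for all $s,z\in T$, contrary to $0$-simplicity.
\end{proof}

\section{Constructing algebras with congruence lattice $\Lambda(\Gamma)$}\label{sect:construct}

Parts \ref{M1} and \ref{M2} of Theorem \ref{thm:main} come from a single construction. Let $Q$ be either a simple group or a loop of prime order, so that $Q$ is congruence-free as a magma. Suppose we have a map $\phi:K\to Q$ whose restriction to each $K_\ell$ is an injective homomorphism. Put $Q_\es=Q$, and $Q_I=\phi(K_I)$ for $\es\ne I\sub E$. Each $Q_I$ is a subloop of $Q$, and $Q_I\sub Q_J$ whenever $J\sub I$. We may therefore form the magma
\[
S(\phi)=\{(g,I):I\sub E,\ g\in Q_I\},\qquad\text{with product}\qquad (g,I)(h,J)=(gh,I\cap J).
\]
It is finite if $Q$ is finite, and it is a Clifford monoid if $Q$ is a group.

\begin{thm}\label{thm:construct}
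With the above notation, $\Cong(S(\phi))\cong\Lambda(\Gamma)$.
\end{thm}

\begin{proof}
We associate below a relation $\rho(\lambda)$ on $S(\phi)$ to each system $\lambda$, and show that
\begin{itemize}
\item $\rho$ is an order embedding of $\Lambda(\Gamma)$ in $\Cong(S(\phi))$ (Lemma \ref{lem:embed}), and
\item $\rho$ is surjective (Lemma \ref{lem:onto}).\qedhere
\end{itemize}
\end{proof}

For groups $Q$, this is an instance of the usual description of the congruences on a Clifford semigroup. We give the details in order to see that associativity is not needed.

Let $\lambda=(\F,(N_I))$ be a system. For non-empty $I\in\F$, let $\xi_I$ be the congruence on the abelian group $Q_I$ whose classes are the cosets of $\phi(N_I)$. Let $\xi_\es$ be the trivial or universal congruence on $Q$, according as $N_\es$ is $\one$ or $K$. For each $I$, this is an order-preserving bijection between the possible values of $N_I$ and the congruences of $Q_I$. Moreover, for $J\sub I$ in $\F$, the conditions $N_I\sub N_J$ and $\xi_I\sub\xi_J$ are equivalent. In this section we therefore write systems as $(\F,(\xi_I))$.

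For any $I\sub E$, let $I^\circ$ be the largest member of $\F$ contained in $I$. We define
\[
\rho(\lambda)=\big\{((g,I),(h,J))\in S(\phi)\times S(\phi): I^\circ=J^\circ\text{ and }(g,h)\in\xi_{I^\circ}\big\}.
\]

\begin{lemma}\label{lem:embed}
Each $\rho(\lambda)$ is a congruence, and $\rho(\lambda)\sub\rho(\lambda')$ if and only if $\lambda\leq\lambda'$.
\end{lemma}

\begin{proof}
It is clear that $\rho(\lambda)$ is an equivalence. Suppose it relates $(g,I)$ and $(h,J)$, and let $(k,L)\in S(\phi)$. The sets $I$ and $J$ contain the same members of $\F$, and hence so do $I\cap L$ and $J\cap L$. Thus $(I\cap L)^\circ=(J\cap L)^\circ$, and we call this set $M$. From $M\sub I^\circ$ and $M\sub L$ we obtain $(g,h)\in\xi_M$ and $k\in Q_M$. So $(gk,hk)$ and $(kg,kh)$ belong to $\xi_M$, which proves compatibility.

Now let $\lambda'=(\F',(\xi'_I))$, and write $I^\bullet$ for the largest member of $\F'$ contained in $I$. Suppose $\lambda\leq\lambda'$. If $I^\circ=J^\circ$, then $I$ and $J$ contain the same members of $\F'$, so $I^\bullet=J^\bullet\sub I^\circ$. Since also $\xi_{I^\circ}\sub\xi_{I^\bullet}\sub\xi'_{I^\bullet}$, we have $\rho(\lambda)\sub\rho(\lambda')$.

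Conversely, suppose $\rho(\lambda)\sub\rho(\lambda')$, and let $I\in\F'$. The elements $(1,I)$ and $(1,I^\circ)$ are related by $\rho(\lambda)$, and hence by $\rho(\lambda')$. So $I=I^\bullet=(I^\circ)^\bullet\sub I^\circ$, which means that $I\in\F$. Restricting both congruences to $Q_I\times\{I\}$ then gives $\xi_I\sub\xi'_I$.
\end{proof}

\begin{lemma}\label{lem:onto}
Every congruence $\theta$ of $S(\phi)$ has the form $\rho(\lambda)$.
\end{lemma}

\begin{proof}
Write $1_I=(1,I)$, so that $1_I1_J=1_{I\cap J}$. For a fixed $I$, the sets $J$ with $1_J\mathrel\theta1_I$ are closed under intersection, so there is a least one, which we denote by $I^\circ$. Clearly $(I^\circ)^\circ=I^\circ\sub I$. If $J\sub I$, then $1_J=1_J1_I\mathrel\theta1_{J\cap I^\circ}$, so $J^\circ\sub I^\circ$. It follows that $\F=\{I^\circ:I\sub E\}$ contains $\es$ and is closed under unions, and that $I^\circ$ is the largest member of $\F$ contained in $I$.

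For $I\in\F$, let $\xi_I$ be the congruence on $Q_I$ obtained by restricting $\theta$ to $Q_I\times\{I\}$. Multiplying by $1_J$ shows that $\xi_I\sub\xi_J$ for $J\sub I$, so $\lambda=(\F,(\xi_I))$ is a system.

Every element $(g,I)=(g,I)1_I$ is $\theta$-related to $(g,I^\circ)$. So to prove that $\theta=\rho(\lambda)$, it is enough to show that $(g,I)\mathrel\theta(h,J)$ implies $I^\circ=J^\circ$. Multiplying such a pair by $1_J$ gives $(g,I\cap J)\mathrel\theta(h,J)\mathrel\theta(g,I)$. Choose $g'\in Q_I$ with $gg'=1$. Multiplying on the right by $(g',I)$ gives $1_{I\cap J}\mathrel\theta1_I$. By symmetry $1_{I\cap J}\mathrel\theta1_J$, and so $I^\circ=J^\circ$.
\end{proof}

It remains to supply suitable maps $\phi$.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{M1} and \ref{M2}]
\ref{M1} Give $K$ a partial product, in which $gh$ is defined when $g$ and $h$ lie in a common $K_\ell$, and is calculated there. Suppose $gh=gh'$, where $g,h\in K_\ell$ and $g,h'\in K_{\ell'}$. Then $g$ and $gh$ lie in the common subgroup $K_\ell\cap K_{\ell'}$, so $h=g^{-1}(gh)=h'$. As the product is commutative, its table is a partial Latin square, in which the row and column of the identity are filled.

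By Theorem \ref{thm:Evans}, this table embeds in a Latin square of prime order. Label each new column by its entry in the row of the identity, and each new row by its entry in the column of the identity. The result is the table of a loop $Q$ of prime order, and we apply Theorem \ref{thm:construct} to the inclusion $K\to Q$.

\ref{M2} Let $(x_v)$ be a representation in $G$. We may assume that the $x_v$ generate $G$. Embed $G\times C$ in a simple group $Q$, chosen to be finite if $G$ is finite. Put $x_1=1$, and apply Theorem~\ref{thm:construct} to the map $\phi:(v,c)\mapsto(x_v,c)$.
\end{proof}

\section{The structure of the quotients by the congruences $\delta_I$}\label{sect:pentagon}

We now work towards Theorem \ref{thm:main}\ref{M3}. By Lemma \ref{lem:Lambda}, each interval $[\delta_I,\nabla]$ has the shape of Figure \ref{fig:pentagon}. This section shows that a semigroup with such a congruence lattice must resemble the example in the introduction.

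For the rest of the section, $T$ is a group-bound semigroup for which $\Cong(T)$ is finite and
\begin{equation}\label{eq:pentagon}
\Cong(T)=\{\Delta,\sigma,\nabla\}\cup[\alpha,\mu],
\end{equation}
where $\Delta<\alpha<\mu<\nabla$, the congruence $\sigma$ is incomparable with every element of $[\alpha,\mu]$, and the interval $[\alpha,\mu]$ is not complemented. Note that $\sigma\cap\mu=\Delta$ and $\sigma\vee\alpha=\nabla$, and that $T/\sigma$ and $T/\mu$ are congruence-free.

\begin{thm}\label{thm:pentagon}
Under these assumptions, the following hold.
\begin{enumerate}
\item\label{P1} The quotient $T/\mu$ has a zero, and $\alpha=R_X$, where $X$ is the corresponding $\mu$-class.
\item\label{P2} Both $T/\alpha$ and $T/\mu$ are completely $0$-simple.
\item\label{P3} The quotient $T/\sigma$ is a group, and $\mu/\alpha$ is the relation $\gH$ on $T/\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
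The three parts are Lemmas \ref{lem:alpha}, \ref{lem:0simple} and \ref{lem:group}.
\end{proof}

\begin{lemma}\label{lem:notRees}
The congruence $\sigma$ is not a Rees congruence.
\end{lemma}

\begin{proof}
Suppose $\sigma=R_Y$ for an ideal $Y$. The union of the $\alpha$-classes that meet $Y$ is also a union of $\sigma$-classes. Since $\sigma\vee\alpha=\nabla$, this union is all of $T$. Now let $(s,t)\in\mu$, and choose $s',t'\in Y$ with $s\mathrel\alpha s'$ and $t\mathrel\alpha t'$. Then $(s',t')\in\sigma\cap\mu=\Delta$, and so $(s,t)\in\alpha$. This contradicts $\alpha<\mu$.
\end{proof}

\begin{lemma}\label{lem:alpha}
The quotient $T/\mu$ has a zero. If $X$ is the corresponding $\mu$-class, then $\alpha=R_X$.
\end{lemma}

\begin{proof}
The chain $\Delta<\sigma<\nabla$ is maximal, and is shorter than the chain $\Delta<\alpha<\mu<\nabla$. So $T$ is not completely simple, by the remark after Proposition \ref{prop:C0S}. Being group-bound, $T$ is therefore not simple, and has a proper ideal $Y$. The congruence $R_Y$ is neither $\nabla$ nor $\sigma$, by Lemma \ref{lem:notRees}, so $R_Y\sub\mu$ by \eqref{eq:pentagon}. Thus $Y$ maps to a one-element ideal of $T/\mu$, that is, to a zero. The corresponding $\mu$-class $X$ is an ideal of $T$.

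We claim that $|X|\geq2$. Otherwise $X=\{0\}$, where $0$ is a zero of $T$. The $\sigma$-class $Z$ of $0$ is then an ideal with $R_Z\sub\sigma$. As $\sigma$ is an atom, Lemma \ref{lem:notRees} gives $Z=\{0\}$. But then $\{0\}$ is a class of both $\sigma$ and $\mu$, and hence of $\sigma\vee\mu=\nabla$, which is absurd.

So $\Delta\ne R_X\sub\mu$, and \eqref{eq:pentagon} gives $\alpha\sub R_X$. Since $\sigma\cap\mu=\Delta$, the natural map $T\to T/\sigma$ is injective on $X$. By Lemma \ref{lem:CF}\ref{F1} it maps $X$ onto $T/\sigma$, so the semigroup $X$ is congruence-free. The restriction of $\alpha$ to $X$ is non-trivial, because $\Delta\ne\alpha\sub R_X$. It is therefore universal, and $\alpha=R_X$.
\end{proof}

\begin{lemma}\label{lem:0simple}
Both $T/\alpha$ and $T/\mu$ are completely $0$-simple.
\end{lemma}

\begin{proof}
Every non-universal congruence of $T/\alpha$ is contained in $\mu/\alpha$, and the latter has $\{0\}$ as a class, by Lemma \ref{lem:alpha}. Applying this to Rees congruences, we see that $T/\alpha$ has no proper non-zero ideal. It has at least three congruences, so it is not the two-element null semigroup. Hence $T/\alpha$ is $0$-simple.

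In particular, every element of $T/\alpha$ is a product of two elements. The same is then true in $T/\mu$, which is therefore not null, and so is $0$-simple by Lemma \ref{lem:CF}\ref{F1}. Both quotients are group-bound, and hence completely $0$-simple.
\end{proof}

\begin{lemma}\label{lem:group}
The quotient $T/\sigma$ is a group, and $\mu/\alpha$ is the relation $\gH$ on $T/\alpha$.
\end{lemma}

\begin{proof}
Suppose $T/\sigma$ is not a group. Neither is $T/\mu$, so both have only trivial subgroups, by Lemma \ref{lem:CF}\ref{F2}. The same is then true of $T$, which embeds in $T/\sigma\times T/\mu$, and of its Rees quotient $T/\alpha$. By Proposition \ref{prop:C0S}\ref{C3}, the non-universal congruences of $T/\alpha$ form a complemented lattice. But this lattice is isomorphic to $[\alpha,\mu]$, and we have a contradiction.

So $T/\sigma$ is a group, and all idempotents of $T$ are $\sigma$-related. As $\sigma\cap\mu=\Delta$, no two of them are $\mu$-related. The non-zero idempotents of $T/\alpha$ are the idempotents of $T$ outside $X$, and $\{0\}$ is a class of $\mu/\alpha$. Thus $\mu/\alpha$ separates idempotents, and is contained in $\gH$ by Proposition \ref{prop:C0S}\ref{C2}. The reverse inclusion holds because $\gH$ is a non-universal congruence.
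\end{proof}

\begin{rem}
The first paragraph of this proof is the one place where we use that $[\alpha,\mu]$ is not complemented. It explains the choice of $C$ in the definition of $\Lambda(\Gamma)$. Klein four-groups alone would not suffice for the argument, as their congruence lattice is also that of a three-element right zero semigroup. The factor $C$ also ensures that $\alpha_I<\mu_I$ when the lines in $I$ have no common point.
\end{rem}

\section{Recovering a representation of $\Gamma$}\label{sect:recover}

Throughout this section, $S$ is a group-bound semigroup with $\Cong(S)\cong\Lambda(\Gamma)$. We fix an isomorphism, and use it to regard $\sigma$, $\delta_I$, $\alpha_I$, $\mu_I$ and $\theta(I,N)$ as congruences of $S$. The next result gives Theorem \ref{thm:main}\ref{M3}.

\begin{thm}\label{thm:recover}
The quotient $G=S/\sigma$ is a group, and $\Gamma$ has a representation in $G$.
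\end{thm}

\begin{proof}
By Lemma \ref{lem:Lambda}\ref{L1} and \ref{L2}, Theorem \ref{thm:pentagon} applies to $S/\delta_I$ for each non-empty $I\sub E$. In particular, $G$ is a group. We will define an involution $x_{v,\ell}\in G$ for each line $\ell$ and each point $v\in\ell$, in such a way that
\begin{itemize}
\item the three involutions belonging to any one line have product $1$ (Lemma \ref{lem:Klein}), and
\item $x_{v,\ell}$ does not depend on $\ell$ (Lemma \ref{lem:agree}).
\end{itemize}
These involutions form a representation.
\end{proof}

For $\es\ne I\sub E$, let $Z_I$ be the $\mu_I$-class that is the zero of $S/\mu_I$. It is an ideal of $S$. Theorem~\ref{thm:pentagon} tells us that
\begin{itemize}
\item $S/\alpha_I$ and $S/\mu_I$ are completely $0$-simple, and $\mu_I/\alpha_I$ is the relation $\gH$ on $S/\alpha_I$;
\item $\alpha_I=\delta_I\cup(Z_I\times Z_I)$.
\end{itemize}
We want to compare the maximal subgroups of the various quotients $S/\alpha_I$. For this we need a single idempotent that is non-zero in all of them, and the next lemma provides one.

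\begin{lemma}\label{lem:Z}
If $\es\ne J\sub I\sub E$, then $Z_J\sub Z_I$.
\end{lemma}

\begin{proof}
Suppose not. Then $L=I\setminus J$ is non-empty. The image of $Z_J$ in $S/\mu_I$ is a non-zero ideal, and so is all of $S/\mu_I$. Let $(s,t)\in\mu_L$. For any $z\in Z_J$, both $sz$ and $tz$ lie in $Z_J$, and so by Lemma \ref{lem:Lambda}\ref{L3},
\[
(sz,tz)\in\mu_L\cap\mu_J\sub\mu_I.
\]
Applying Lemma \ref{lem:CF}\ref{F3} to $S/\mu_I$ gives $(s,t)\in\mu_I$. Thus $\mu_L\sub\mu_I$. Since $L\ne I$, this contradicts Lemma \ref{lem:Lambda}\ref{L3}.
\end{proof}

Lift a non-zero idempotent of $S/\mu_E$ to an idempotent $e\in S$, which is fixed from now on. For $\es\ne I\sub E$, put
\[
M_I=eSe\setminus Z_I.
\]
By Lemma \ref{lem:Z}, we have $e\in M_I\sub M_J$ whenever $\es\ne J\sub I$. Write $\ol s$ for the image of $s\in S$ in $G$, and for $N\leq K_I$ define
\[
G_I=\{\ol s:s\in M_I\}\qquad\text{and}\qquad G_I(N)=\{\ol s:s\in M_I,\ (s,e)\in\theta(I,N)\}.
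\]

\begin{lemma}\label{lem:GI}
Let $\es\ne I\sub E$.
\begin{enumerate}
\item\label{I1} We have $M_I=\{s\in eSe:(s,e)\in\mu_I\}$.
\item\label{I2} For $s,t\in M_I$, we have $\ol s=\ol t$ if and only if $(s,t)\in\alpha_I$.
\item\label{I3} For $s\in M_I$ and $N\leq K_I$, we have $\ol s\in G_I(N)$ if and only if $(s,e)\in\theta(I,N)$.
\item\label{I4} The set $G_I$ is a subgroup of $G$, and $N\mapsto G_I(N)$ is an isomorphism $\Sub(K_I)\to\Norm(G_I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the image of $e$ in $S/\alpha_I$, a non-zero idempotent. By Proposition \ref{prop:C0S}\ref{C1}, the natural map takes $eSe$ onto $H_f\cup\{0\}$, and $M_I$ is the set of elements of $eSe$ that map into $H_f$. Since $H_f$ is a class of $\mu_I/\alpha_I$, we obtain \ref{I1}. In particular, $M_I$ is a subsemigroup.

On $M_I$, the congruence $\sigma$ agrees with $\sigma\cap\mu_I=\delta_I$, by \ref{I1}. So does $\alpha_I$, because $M_I$ is disjoint from $Z_I$. This proves \ref{I2}, and \ref{I3} follows since $\alpha_I\sub\theta(I,N)$.

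By \ref{I2}, the surjective homomorphisms $M_I\to H_f$ and $M_I\to G_I$ have the same kernel, so they induce an isomorphism $H_f\to G_I$. It takes the class of $f$ under $\theta(I,N)/\alpha_I$ to $G_I(N)$. Part \ref{I4} now follows from Lemma \ref{lem:Lambda}\ref{L2} and Proposition \ref{prop:C0S}\ref{C2}.
\end{proof}

The next proof moves a sequence of elements of $S$ into the local monoid $eSe$ by the map $s\mapsto ese$. Restricting congruences along an idempotent map in this way is a technique of P\'alfy and Pudl\'ak \cite{PP}.

\begin{lemma}\label{lem:compat}
If $\es\ne J\sub I\sub E$ and $N\leq K_I$, then $G_I(N)\sub G_J(N)$.
\end{lemma}

\begin{proof}
Let $s\in M_I$ with $(s,e)\in\theta(I,N)$. By Lemma \ref{lem:Lambda}\ref{L4}, we have $\theta(I,N)=\psi\vee\alpha_I$ for some $\psi\sub\theta(J,N)$. So there is a sequence $e=s_0,s_1,\ldots,s_m=s$ in which each $(s_k,s_{k+1})$ belongs to $\psi\cup\alpha_I$. Replacing each $s_k$ by $es_ke$ preserves this property and fixes both ends, so we may assume that every $s_k$ lies in $eSe$. Every $s_k$ is $\mu_I$-related to $e$, and hence lies in $M_I\sub M_J$, by Lemma \ref{lem:GI}\ref{I1}.

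We show by induction that $\ol{s_k}\in G_J(N)$ for all $k$. This is clear for $k=0$. If $(s_k,s_{k+1})\in\alpha_I$, then $\ol{s_{k+1}}=\ol{s_k}$, by Lemma \ref{lem:GI}\ref{I2}. Otherwise $(s_k,s_{k+1})\in\theta(J,N)$, and we apply Lemma~\ref{lem:GI}\ref{I3}, with $J$ in place of $I$, to both $s_k$ and $s_{k+1}$.
\end{proof}

For a line $\ell$ we write $G_\ell$ instead of $G_{\{\ell\}}$.

\begin{lemma}\label{lem:Klein}
Let $\ell\in E$. For each $v\in\ell$, the group $G_\ell(\langle v\rangle)$ has order $2$. If $x_{v,\ell}$ denotes its generator, then the three elements $x_{v,\ell}$ $(v\in\ell)$ have product $1$.
\end{lemma}

\begin{proof}
Let $W=\ell\cup\{1\}$, so that $K_\ell=W\times C$, and put $H=G_\ell(W)$. By Lemma \ref{lem:GI}\ref{I4}, $H$ and $G_\ell(C)$ are complementary normal subgroups of $G_\ell$. Hence $H\cong G_\ell/G_\ell(C)$, and
\[
\Norm(H)\cong\Sub(K_\ell/C)\cong\Sub(W).
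\]
So $H$ has exactly three non-trivial proper normal subgroups, and any two of them intersect trivially and generate $H$. Each of the three commutes elementwise with the other two, and so is central. Thus $H$ is abelian, and is the direct product of two groups of prime order. The two primes are equal, say to $p$, since otherwise $H$ would have only two non-trivial proper subgroups. There are then $p+1$ such subgroups, so $p=2$, and $H$ is a Klein four-group.

By Lemma \ref{lem:GI}\ref{I4} again, the groups $G_\ell(\langle v\rangle)$, for $v\in\ell$, are three distinct non-trivial proper subgroups of $H$. The result follows.
\end{proof}

\begin{lemma}\label{lem:agree}
If a point $v$ lies on the lines $\ell$ and $\ell'$, then $x_{v,\ell}=x_{v,\ell'}$.
\end{lemma}

\begin{proof}
Put $I=\{\ell,\ell'\}$, so that $\langle v\rangle\leq K_I$. The group $G_I(\langle v\rangle)$ is non-trivial by Lemma \ref{lem:GI}\ref{I4}. By Lemma \ref{lem:compat}, it is contained in both $\{1,x_{v,\ell}\}$ and $\{1,x_{v,\ell'}\}$.
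\end{proof}

\section{Application: undecidability of the recognition problem}\label{sect:undec}

We can now prove the result announced in the title.

\begin{thm}\label{thm:undec}
Let $\K$ be a class of semigroups, and suppose that either
\begin{enumerate}
\item\label{U1} $\K$ consists of finite semigroups, and contains all finite Clifford monoids, or
\item\label{U2} $\K$ consists of group-bound semigroups, and contains all Clifford monoids.
\end{enumerate}
Then no algorithm decides whether a given finite lattice $L$ is isomorphic to $\Cong(S)$ for some $S\in\K$. This remains true if $L$ is supplied together with a finite magma whose congruence lattice is isomorphic to $L$.
\end{thm}

\begin{proof}
Suppose we are given a finite presentation of a group $P$, and a word $w$. Lemmas \ref{lem:invol} and~\ref{lem:wheel} below effectively construct a triple system $\Gamma$ that has a representation in a group (respectively, a finite group) if and only if $w$ has non-trivial image under some homomorphism from $P$ to a group (respectively, a finite group). We can compute $\Lambda(\Gamma)$, and by Theorem \ref{thm:main}\ref{M1} an exhaustive search will find a finite magma with this congruence lattice.

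By Theorem \ref{thm:main}\ref{M2} and \ref{M3}, the lattice $\Lambda(\Gamma)$ comes from a member of $\K$ if and only if $\Gamma$ has a representation in a finite group in case \ref{U1}, or in some group in case \ref{U2}. An algorithm as in the statement would therefore contradict Theorem \ref{thm:groups}.
\end{proof}

We pass from presentations to triple systems in two steps. Let $X$ be a finite non-empty alphabet, and let $\mathcal R$ be a finite set of words over $X$, written without inverses, each of length at least $3$. A \emph{solution} of $(X,\mathcal R)$ in a group is an assignment of involutions to the letters, under which each word in $\mathcal R$ evaluates to $1$. The next two lemmas both hold with the bracketed word included throughout, and with it omitted throughout. Permutations act on the right.

\begin{lemma}\label{lem:invol}
From a finite presentation $P=\langle A\mid R\rangle$ and a word $w$, one can compute a pair $(X,\mathcal R)$ that has a solution in a (finite) group if and only if $w$ has non-trivial image under some homomorphism from $P$ to a (finite) group.
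\end{lemma}

\begin{proof}
Let $X=\{a',a'':a\in A\}\cup\{y,z\}$. For a group word $u$ over $A$, let $u^*$ be the result of replacing each $a$ by $a'a''$, and each $a^{-1}$ by $a''a'$. Let $\mathcal R$ consist of the words
\[
r^*y^4\quad(r\in R)\qquad\text{and}\qquad (w^{-1})^*\,y\,w^*\,y\,z.
\]
(The factor $y^4$ only ensures that the length is at least $3$.) Any solution gives a homomorphism $a\mapsto a'a''$ defined on $P$. If this mapped $w$ to $1$, then the last word would give $z=1$, whereas $z$ is an involution.

Conversely, let $\pi:P\to G$ be a homomorphism with $\pi(w)\ne1$. Let $P$ act on $\Omega=G\times\{1,2\}$ by $(g,i)p=(g\pi(p),i)$. Every permutation is a product of two permutations with trivial square, because each finite or infinite cycle is a product of two reflections. Write the action of each $a\in A$ as such a product $a'a''$. Let $y$ be the transposition of $(1,1)$ and $(1,2)$. Then $w^{-1}yw$ is the transposition of $(\pi(w),1)$ and $(\pi(w),2)$, which is disjoint from $y$. So $z=w^{-1}ywy$ is an involution, and every word in $\mathcal R$ evaluates to $1$.

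Finally, add two new points to $\Omega$, which are interchanged by every $a'$ and $a''$, and are fixed by $y$ and $z$. All letters are now involutions, and the words in $\mathcal R$ still evaluate to $1$. This is a solution in a symmetric group, which is finite if $G$ is.
\end{proof}

The second step is modelled on Slofstra's `wagon wheel' encodings \cite{Slofstra1,Slofstra2}. The version below uses two commuting copies of the letters. It preserves finiteness, and it also makes every point non-trivial.

\begin{lemma}\label{lem:wheel}
From a pair $(X,\mathcal R)$, one can compute a triple system $\Gamma$ that has a representation in a (finite) group if and only if $(X,\mathcal R)$ has a solution in a (finite) group.
\end{lemma}

\begin{proof}
We begin with three disjoint sets of points:
\[
V_0=\{b_{r,k}:r\in\mathcal R,\ 1\leq k\leq|r|\},\qquad V_1=X\times\{1\}\qquad\text{and}\qquad V_2=X\times\{2\}.
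\]
For each unordered pair of points $u,v$ from two different sets $V_i$, we add a new point $p(u,v)$ and the line
\begin{equation}\label{eq:line1}
\{u,\ v,\ p(u,v)\}.
\end{equation}
For each word $r=x_1\cdots x_n\in\mathcal R$ and each $i\in\{1,2\}$, we add $n$ new points $t_{r,i,k}$, where $k$ is read modulo $n$, and the lines
\begin{equation}\label{eq:line2}
\big\{t_{r,i,k-1},\ t_{r,i,k},\ p((x_k,i),b_{r,k})\big\}\qquad\text{for $1\leq k\leq n$.}
\end{equation}
Every point lies on a line. Two lines of the same type have different $p$-points, and share at most one other point; for type \eqref{eq:line2} this uses $n\geq3$. Two lines of different types can only share their $p$-point. So we have defined a triple system $\Gamma$.

Suppose $\Gamma$ has a representation in a group $H$, and denote each involution by the name of its point. The lines \eqref{eq:line1} show that points from different sets $V_i$ commute, and that $p(u,v)=uv$. Let $F$ be the free group on $X$, and for $i=1,2$ let $\pi_i:F\to H$ be the homomorphism with $\pi_i(x)=(x,i)$. For $r=x_1\cdots x_n\in\mathcal R$, the lines \eqref{eq:line2} give
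\[
1=\prod_{k=1}^nt_{r,i,k-1}\,t_{r,i,k}=\prod_{k=1}^n(x_k,i)\,b_{r,k}=\pi_i(r)\,b_{r,1}\cdots b_{r,n}.
\]
So the subgroup $U=\{u\in F:\pi_1(u)=\pi_2(u)\}$ contains $\mathcal R$. It also contains the square of each letter. It contains no letter $x$, since $\pi_1(x)\pi_2(x)=p((x,1),(x,2))\ne1$.

If $u\in U$, then the common value $\pi_1(u)=\pi_2(u)$ lies in both $\pi_1(F)$ and $\pi_2(F)$. These two groups commute elementwise, so this value is central in each of them. It follows that $U$ is normal in $F$. The images of the letters therefore form a solution in $F/U$. If $H$ is finite then so is $F/U$, because $U$ contains $\ker(\pi_1)\cap\ker(\pi_2)$.

Conversely, suppose we have a solution in a group $G$, and denote each involution by its letter. We define a representation in the symmetric group on $G\times\{0,1,2\}$, which is finite if $G$ is. For $g\in G$, let $g^{(i)}$ be the permutation that acts on $G\times\{i\}$ as right multiplication by $g$, and fixes everything else. For $r=x_1\cdots x_n\in\mathcal R$, put $g_k=x_1\cdots x_k$, so that $g_0=g_n=1$. We assign
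\begin{itemize}
\item to $(x,i)$ the permutation $x^{(i)}$;
\item to $b_{r,k}$ the permutation $(g_{k-1}g_k^{-1})^{(0)}$;
\item to $p(u,v)$ the product of the permutations assigned to $u$ and $v$;
\item to $t_{r,i,k}$ the permutation that interchanges $(h,0)$ and $(hg_k,i)$ for each $h\in G$, and fixes everything else.
\end{itemize}
All of these are involutions. For the second kind this is because $g_{k-1}g_k^{-1}$ is a conjugate of $x_k$, and for the third kind it is because the two factors have disjoint supports. The lines \eqref{eq:line1} clearly have product $1$. The product of the permutations assigned to $t_{r,i,k-1}$ and $t_{r,i,k}$ acts by
\[
(h,i)\mapsto(hg_{k-1}^{-1}g_k,i)=(hx_k,i)\qquad\text{and}\qquad(h,0)\mapsto(hg_{k-1}g_k^{-1},0),
\]
and fixes the remaining copy of $G$. This is the involution assigned to $p((x_k,i),b_{r,k})$, so the lines~\eqref{eq:line2} have product $1$ as well.
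\end{proof}

We end the section with two consequences.

\begin{cor}\label{cor:bound}
There is no computable function $f$ such that every $n$-element congruence lattice of a finite semigroup is isomorphic to the congruence lattice of a semigroup of order at most $f(n)$.
\end{cor}

\begin{proof}
Such a function would reduce the recognition problem for finite semigroups to a finite search.
\end{proof}

\begin{cor}\label{cor:infinite}
There is a finite lattice that is the congruence lattice of a Clifford monoid, and also of a finite magma, but not of any finite semigroup.
\end{cor}

\begin{proof}
Let $P$ be Higman's finitely presented infinite group with no non-trivial finite quotients \cite{Higman}, and let $w$ represent a non-identity element. The triple system $\Gamma$ given by Lemmas~\ref{lem:invol} and \ref{lem:wheel} has a representation in a group, but none in a finite group. By Theorem \ref{thm:main}, the lattice $\Lambda(\Gamma)$ is as required.
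\end{proof}

\section{Concluding remarks}\label{sect:conc}

Several natural cases of the recognition problem lie outside the scope of our method.

The lattices $\Lambda(\Gamma)$ are not modular, and Section \ref{sect:pentagon} depends on this. We do not know whether the problem for finite semigroups becomes decidable when the input is a modular lattice. A closely related question is whether one can recognise the normal subgroup lattices of finite groups.

In the Clifford monoids $S(\phi)$, the number of elements outside the minimal ideal is determined by $\Gamma$. The failure of a computable bound in Corollary \ref{cor:bound} is thus due to a single simple group. It would be interesting to know whether recognition is decidable for finite semigroups whose subgroups are all trivial.

Finally, Theorem \ref{thm:undec} covers all finite inverse semigroups and all group-bound inverse semigroups, but not inverse semigroups in general. Extending it to that class would need a substitute for Lemma \ref{lem:CF}, as an infinite congruence-free inverse semigroup need not be a group or be completely $0$-simple.

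\end{document}
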